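\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}

\title[Independence ratio of cubic transitive graphs]{A short proof of the Harangi--Vir\'ag bound for cubic transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C69, 05C50, 60G15}
\keywords{Independence ratio, minimum eigenvalue, transitive graph, random eigenvector, factor of i.i.d., Wolstenholme's inequality}

\begin{document}

\begin{abstract}
Harangi and Vir\'ag proved that a $3$-regular vertex-transitive graph with least eigenvalue $\lmin$ has independence ratio at least
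\[
\frac12-\frac{3}{4\pi}\arccos\Bigl(\frac{1-\lmin}{4}\Bigr),
\]
and that factor of i.i.d.\ independent sets approach this bound on infinite graphs. We give a short, self-contained proof of both statements. It rests on an inequality for the angles between three vectors, which we obtain from the Fourier transform on three points. The eigenvector equation is replaced by a single covariance sum, so no limiting process is needed for infinite graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Independent sets and the least eigenvalue}

A set of pairwise nonadjacent vertices of a graph $G$ is called \emph{independent}. For finite $G$, the largest proportion of the vertices that such a set can contain is the \emph{independence ratio}. Write $A$ for the adjacency matrix and $\lmin$ for its least eigenvalue. When $G$ is $d$-regular, Hoffman's bound says that the independence ratio cannot exceed $-\lmin/(d-\lmin)$; see \cite{Haemers}.

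Harangi and Vir\'ag \cite{HV} found bounds in the opposite direction for \emph{transitive} graphs, those in which any vertex can be moved to any other by an automorphism. Their main result concerns degree $3$. Put
\[
q_3(\lambda)=\frac12-\frac{3}{4\pi}\arccos\Bigl(\frac{1-\lambda}{4}\Bigr).
\]

\begin{introthm}[{\cite[Theorem 3]{HV}}]\label{thm:cubic}
Every finite $3$-regular transitive graph $G$ has two disjoint independent sets that together contain at least $2q_3(\lmin)|V(G)|$ vertices. In particular, its independence ratio is at least $q_3(\lmin)$.
\end{introthm}

The purpose of this note is to simplify the proof. We keep the construction of \cite{HV}: the two sets are the strict local maxima and minima of a Gaussian eigenvector. The probability that a vertex is a local maximum depends only on the sum of the angles between three vectors, and the difficulty is to bound this sum.

In \cite{HV} each angle is estimated separately by a function of one covariance. That function is not convex, so a technical lemma is needed to show that it lies above one of its tangents on a certain interval. A determinant estimate places the covariances in that interval. Both steps assume $\lambda\le-2$, and so a further structural argument shows that $K_4$ is the only connected cubic transitive graph with $\lmin>-2$.

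Here the three angles are treated together, and all of these steps are replaced by Lemma~\ref{lem:angles}. The idea is to represent the angles as phases of complex numbers. After a change of variables the three phases become equal, and the resulting quadratic form is diagonal in the Fourier basis. This works for every $\lambda<-1$, and the condition $\lmin<-1$ is immediate unless all components of $G$ are complete.

The lemma has classical relatives. Its central estimate, for angle sum $\pi$, is Wolstenholme's inequality, which Lenhard \cite{Lenhard} extended to any number of angles. Finite Fourier series are a standard tool for such inequalities \cite{Schoenberg,FTT}, and equalizing the phases is the usual gauge transformation for the magnetic Laplacian of a cycle. We should also point out that \cite[Remark 2.11]{HV} suggests, without proof, that two sums of covariances might be enough to bound the probability. These are the two sums we use.

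We know of no earlier proof of Theorem~\ref{thm:cubic} other than the original one. For \emph{arc-transitive} graphs, whose automorphisms act transitively on ordered pairs of adjacent vertices, Mulgund \cite{Mulgund} recently proved the analogous bound in every degree. Jin, Li, Tan and Wang \cite{JLTW} gave another proof, and showed that the analogue fails for some transitive graphs of degree $33$. These results rely on extremal properties of the regular simplex, and they do not cover cubic graphs that are not arc-transitive.

Although it is not needed for Theorem~\ref{thm:cubic}, we also include a brief argument for general degree.

\begin{introthm}\label{thm:near}
Let $G$ be a finite $d$-regular transitive graph, $d\ge1$. If $G$ is arc-transitive, or if $d+\lmin<1$, then its independence ratio is at least
\[
\frac12-\frac{1}{2\sqrt\pi}\sqrt{d+\lmin}.
\]
\end{introthm}

As $1/(2\sqrt\pi)<1/3$, this contains the bound $\frac12-\frac13\sqrt{d+\lmin}$ of \cite[Theorem 2]{HV} for arc-transitive graphs. It also contains the bound $\frac12-\frac13\sqrt{d(d+\lmin)}$ of \cite[Theorem 1]{HV} for all transitive graphs. Indeed, for $d\ge3$ the latter is positive only if $d+\lmin<3/4$, and transitive graphs of degree $1$ or $2$ are arc-transitive.

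\subsection{Factor of i.i.d.\ independent sets}

Now let $G$ be a countably infinite transitive graph of finite degree. Then $A$ is a bounded self-adjoint operator on $\ell_2(V(G))$, and $\lmin$ stands for the bottom of its spectrum. Label the vertices with independent standard normal variables $Z_u$. A random set or process on $G$ is a \emph{factor of i.i.d.} if it is a measurable function of the labels that commutes with the automorphisms of $G$.

\begin{introthm}\label{thm:inf}
Suppose that the infinite graph $G$ satisfies the hypotheses of Theorem~\ref{thm:cubic} or Theorem~\ref{thm:near}, apart from finiteness, and let $q$ be the corresponding bound on the independence ratio. For every $\varepsilon>0$ there are two disjoint factor of i.i.d.\ independent sets, each containing any given vertex with probability at least $q-\varepsilon$.
\end{introthm}

The cubic case is due to Harangi and Vir\'ag \cite[Theorem 7]{HV}; for earlier work on the $3$-regular tree, see \cite{CGHV}. Their proof constructs a Gaussian solution of the eigenvector equation by compactness, and then returns to factors of i.i.d.\ by weak approximation. Our estimates do not involve that equation, so they apply to the factors directly. We do not revisit the other results of \cite{HV}, on $4$-regular arc-transitive graphs and on weak limits of factor of i.i.d.\ processes.

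\section{Finite transitive graphs}\label{sec:finite}

Let $G$ be a finite $d$-regular transitive graph. We write $N(v)$ for the neighborhood of a vertex $v$ and $\ind_v$ for the indicator vector of $v$. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lmin$. It commutes with $A$ and with the automorphisms of $G$. Hence $\|\Pi\ind_v\|$ is the same for all $v$, and it is positive because $\Pi\ne0$. With independent standard normal labels $Z_u$, set
\begin{equation}\label{eq:process}
x_v=\frac{\Pi\ind_v}{\|\Pi\ind_v\|},\qquad X_v=\sum_{u\in V(G)}x_v(u)Z_u .
\end{equation}
The $X_v$ are centered and jointly Gaussian, with $\cov(X_v,X_w)=\langle x_v,x_w\rangle$. In particular, they have variance $1$. From $\Pi A=A\Pi$ we get $\sum_{w\in N(v)}x_w=Ax_v$, and so
\begin{equation}\label{eq:covsum}
\sum_{w\in N(v)}\cov(X_v,X_w)=\langle x_v,Ax_v\rangle .
\end{equation}
In the present setting the right-hand side equals $\lmin$. The sets
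\begin{align*}
I_+&=\{v: X_v>X_w\text{ for all }w\in N(v)\},\\
I_-&=\{v: X_v<X_w\text{ for all }w\in N(v)\}
\end{align*}
are independent and disjoint. They have the same distribution, since changing the sign of all labels exchanges them. Our task is therefore to estimate $P(v\in I_+)$.

\begin{notation}\label{not:star}
In what follows $X,Y_1,\dots,Y_d$ are arbitrary centered, jointly Gaussian variables of variance $1$, and
\[
\lambda=\sum_{j=1}^d\cov(X,Y_j).
\]
In the applications they will be the values of the process at a vertex and at its neighbors.
\end{notation}

\subsection{The cubic case}

In this subsection indices are taken modulo $3$.

\begin{lemma}\label{lem:angles}
Let $u_1,u_2,u_3$ be vectors in a real inner product space, not all zero, and suppose that
\[
\sum_j\langle u_j,u_{j+1}\rangle\ge\rho\sum_j\|u_j\|^2\qquad\text{for some }\rho>\tfrac12 .
\]
Then each $u_j$ is nonzero, and the angles $\varphi_j=\angle(u_j,u_{j+1})\in[0,\pi]$ satisfy
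\[
\varphi_1+\varphi_2+\varphi_3\le3\arccos\rho .
\]
\end{lemma}

\begin{proof}
If, say, $u_3=0$, then the left-hand side of the hypothesis is $\langle u_1,u_2\rangle\le\frac12\sum_j\|u_j\|^2$, which is impossible.

Let $\psi=\min\{\varphi_1+\varphi_2+\varphi_3,\pi\}/3$, and choose $\alpha_j\in[0,\varphi_j]$ with sum $3\psi$. The numbers $\alpha_j-\psi$ add up to zero, so there are $z_1,z_2,z_3\in\mathbb C$ with
\[
|z_j|=\|u_j\|,\qquad \arg z_{j+1}-\arg z_j=\alpha_j-\psi\qquad(j=1,2,3).
\]
Expand $z_j=a+b\omega^j+c\omega^{2j}$, where $\omega=e^{2\pi i/3}$. Then
\[
\sum_j|z_j|^2=3\bigl(|a|^2+|b|^2+|c|^2\bigr),\qquad
\sum_j z_{j+1}\overline{z_j}=3\bigl(|a|^2+\omega|b|^2+\overline\omega|c|^2\bigr).
\]
Since the cosine decreases on $[0,\pi]$ and $0\le\psi\le\pi/3$,
\begin{align*}
\sum_j\langle u_j,u_{j+1}\rangle
&\le\sum_j|z_j||z_{j+1}|\cos\alpha_j
=\operatorname{Re}\Bigl(e^{i\psi}\sum_j z_{j+1}\overline{z_j}\Bigr)\\
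&=3\Bigl(|a|^2\cos\psi+|b|^2\cos\bigl(\tfrac{2\pi}3+\psi\bigr)+|c|^2\cos\bigl(\tfrac{2\pi}3-\psi\bigr)\Bigr)\\
&\le\cos\psi\,\sum_j\|u_j\|^2 .
\end{align*}
Thus $\cos\psi\ge\rho>1/2$. It follows that $\psi<\pi/3$, and hence $\varphi_1+\varphi_2+\varphi_3=3\psi\le3\arccos\rho$.
\end{proof}

\begin{proposition}\label{prop:cubic}
In Notation~\ref{not:star}, let $d=3$ and $\lambda<-1$. Then
\[
P(X>Y_1,\ X>Y_2,\ X>Y_3)\ge q_3(\lambda).
\]
\end{proposition}

\begin{proof}
Regard $U_j=X-Y_j$ as vectors in $L^2$. We have $\sum_j\|U_j\|^2=2(3-\lambda)$, and by Cauchy--Schwarz $\|\sum_jU_j\|\ge\langle X,\sum_jU_j\rangle=3-\lambda$. Therefore
\[
\sum_j\langle U_j,U_{j+1}\rangle\ge\frac{(3-\lambda)^2-2(3-\lambda)}{2}=\frac{1-\lambda}{4}\sum_j\|U_j\|^2 ,
\]
and Lemma~\ref{lem:angles} applies with $\rho=(1-\lambda)/4>1/2$. In particular, each $U_j$ is almost surely nonzero.

It remains to recall the classical formula for a trivariate orthant probability. The pair $U_j,U_{j+1}$ is distributed as the inner products of a standard planar Gaussian with two fixed vectors at angle $\varphi_j$. The signs differ on two sectors of angle $\varphi_j$, so with probability $\varphi_j/\pi$. Among the three pairs, the number with different signs is $0$ if all three signs agree, and $2$ otherwise. Hence all signs agree with probability $1-\sum_j\varphi_j/(2\pi)$. By symmetry and the lemma,
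\[
P(U_1,U_2,U_3>0)=\frac12-\frac{\varphi_1+\varphi_2+\varphi_3}{4\pi}\ge q_3(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
If every component of $G$ is $K_4$, then $\lmin=-1$ and $q_3(\lmin)=1/4$. In this case take, in each component, the vertex with the largest label for the first set and the vertex with the smallest label for the second.

Otherwise $G$ contains an induced path on three vertices. The vector with entries $1,-\sqrt2,1$ along this path and $0$ elsewhere has Rayleigh quotient $-\sqrt2$, so $\lmin<-1$. By \eqref{eq:covsum} and Proposition~\ref{prop:cubic},
\[
P(v\in I_-)=P(v\in I_+)\ge q_3(\lmin)\qquad\text{for every }v .
\]
So $E|I_+\cup I_-|\ge2q_3(\lmin)|V(G)|$, and some outcome gives the required sets.
\end{proof}

\begin{remark}
We may take $\Pi$ to be the projection onto any eigenspace. Proposition~\ref{prop:cubic} then gives $P(v\in I_+)\ge q_3(\lambda)$ for every eigenvalue $\lambda<-1$. This is the cubic case of \cite[Conjecture 2.10]{HV}, proved there for $\lambda\le-2$. The endpoint $-1$ cannot be included. It is a simple eigenvalue of the hexagonal prism, whose eigenvector alternates in sign around both hexagons and agrees across the edges joining them. In that example $I_+$ is empty.
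\end{remark}

\subsection{Least eigenvalue close to $-d$}

For general degree we separate $X$ from its neighbors by linear regression and bound the normal density by its maximum. A similar estimate is used for equicorrelated variables in \cite[Proposition 4.11]{JLTW}.

\begin{proposition}\label{prop:near}
In Notation~\ref{not:star}, suppose that $a_j=\cov(X,Y_j)\le0$ for all $j$. Then
\[
P(X>Y_j\text{ for all }j)\ge\frac12-\frac{1}{2\sqrt\pi}\sqrt{d+\lambda}.
\]
\end{proposition}

\begin{proof}
Put $T_j=(Y_j-a_jX)/(1-a_j)$. The Gaussian vector $(T_j)$ is uncorrelated with $X$, hence independent of it, and $X>Y_j$ is equivalent to $X>T_j$. Also $\var(T_j)=(1+a_j)/(1-a_j)\le1+a_j$. For $M=\max\{0,T_1,\dots,T_d\}$ this gives
\[
EM^2\le\sum_jE\max\{0,T_j\}^2=\frac12\sum_j\var(T_j)\le\frac{d+\lambda}{2}.
\]
The density of $X$ is at most $1/\sqrt{2\pi}$, so conditioning on $M$ yields
\[
P(X>M)\ge\frac12-\frac{EM}{\sqrt{2\pi}}\ge\frac12-\frac{\sqrt{d+\lambda}}{2\sqrt\pi}.\qedhere
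\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Apply Proposition~\ref{prop:near} at each vertex, with $\lambda=\lmin$. To check its hypothesis, note that $\lmin<0$ because $G$ has an edge. If $G$ is arc-transitive, then every $a_j$ equals $\lambda/d<0$. If $d+\lambda<1$, then the nonnegative numbers $1+a_j$ have sum less than $1$, so again $a_j<0$. Summing $P(v\in I_+)$ over the vertices finishes the proof.
\end{proof}

\section{Infinite transitive graphs}

Only the choice of $\Pi$ has to change. As in \cite[Theorem 3.1]{HV}, we use a spectral projection.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
For $\delta>0$ let $\Pi$ be the spectral projection of $A$ for the interval $[\lmin,\lmin+\delta]$. By the spectral theorem, $\Pi$ is nonzero, it commutes with every bounded operator that commutes with $A$, and $\langle f,Af\rangle$ lies in this interval for every unit vector $f$ in its range. Thus the vectors $x_v$ of \eqref{eq:process} are again well defined. Each $x_v$ is supported on the component of $v$, and $x_{\Phi v}(\Phi u)=x_v(u)$ for every automorphism $\Phi$.

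Interpret the series in \eqref{eq:process} as the limit of the sums over $\dist(u,v)\le r$ as $r\to\infty$, with value $0$ if there is no limit. The terms are independent and centered with summable variances, so the limit exists almost surely and in $L^2$. The process $(X_v)$ and the sets $I_\pm$ are then factors of i.i.d. The process is centered Gaussian with variance $1$, and \eqref{eq:covsum} holds as before, now with
\[
\lambda=\langle x_v,Ax_v\rangle\in[\lmin,\lmin+\delta].
\]

In the cubic case, a disjoint union of copies of $K_4$ is handled by the factor of i.i.d.\ rule in the proof of Theorem~\ref{thm:cubic}. For any other $G$, the test vector in that proof gives $\lmin<-1$. Choose $\delta$ so small that $\lambda<-1$ and $q_3(\lambda)\ge q_3(\lmin)-\varepsilon$, and apply Proposition~\ref{prop:cubic}.

In the setting of Theorem~\ref{thm:near}, the inequality used in its proof ($\lambda<0$ or $d+\lambda<1$) still holds for small $\delta$. So Proposition~\ref{prop:near} applies, and its bound tends to $q$ as $\delta\to0$.
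\end{proof}

\end{document}
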